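# The Strauss exponent and sharp lifespan estimates for the Schrödinger equation without gauge invariance in cone-like domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small solutions of $\partial_tu-i\Delta u=|u|^p$, $u(0)=\varepsilon f$, with the Dirichlet condition in a cone of $\mathbb R^N$. Ikeda and Sobajima proved blowup for $p\le 1+\frac2{N+\gamma}$, where $\gamma$ depends on the cone. We show that for $2\le N\le7$ the threshold between blowup and global existence is the Strauss exponent, whatever the cone. Below it, every nonzero $f\in C_0^\infty$ has lifespan at most $C\varepsilon^{-1/\kappa}$, where $\kappa=\frac1{p-1}-\frac N4-\frac1{2p}$. For $N=2,3$ we prove the matching lower bound for all subcritical $p$. At the Strauss exponent the lifespan is at least $\exp(c\varepsilon^{-p(p-1)})$, and this is sharp in an explicit class of wide cones.

## 1. Introduction

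We consider the problem
$$
\begin{cases}\partial_tu-i\Delta u=|u|^p&\text{in }\mathcal C\times(0,T),\\ u=0&\text{on }\partial\mathcal C\times(0,T),\\ u(x,0)=\varepsilon f(x)&\text{in }\mathcal C.\end{cases}\tag{1.1}
$$
Here $N\ge2$, $\mathcal C=\operatorname{int}\{r\omega: r\ge0,\ \omega\in\Sigma\}$, and $\Sigma\subset S^{N-1}$ is a connected open set with smooth, possibly empty, boundary. The equation $i\partial_tu+\Delta u=\lambda|u|^p$ with $\lambda\in\mathbb C\setminus\{0\}$ reduces to (1.1) when $u$ is multiplied by a constant.

Let $\lambda_j$ and $\varphi_j$ be the Dirichlet eigenvalues and eigenfunctions of $-\Delta_\Sigma$, with $\varphi_1>0$. Let $\gamma_j\ge0$ solve $\gamma_j(\gamma_j+N-2)=\lambda_j$. The functions $\Phi_j=r^{\gamma_j}\varphi_j(\omega)$ are harmonic. We write $\gamma=\gamma_1$, $\Phi=\Phi_1$ and
$$
k=\frac2{p-1},\qquad \beta=\frac{N(p-1)}{2(p+1)},\qquad \kappa=\frac1{p-1}-\frac N4-\frac1{2p}.
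$$
The Strauss exponent $p_S$ is the positive root of $Np^2-(N+2)p-2=0$. The numbers $p_S-p$, $1-p\beta$ and $\kappa$ have the same sign.

For the heat equation in $\mathcal C$, Levine–Meier [14] showed that the critical exponent is $1+\frac2{N+\gamma}$. For (1.1) in $\mathbb R^N$, blowup for $p\le1+\frac2N$ is due to Ikeda–Wakasugi [11]. See Fujiwara–Ozawa [3] for lifespan estimates and Ikeda–Inui [8] for slowly decaying data. Ikeda–Sobajima [9, Theorem 4.1] treated both equations in cones. Under a condition on $\int f\Phi\,dx$ they obtained
$$
\operatorname{LifeSpan}(u)\le\begin{cases}C\varepsilon^{-(\frac1{p-1}-\frac{N+\gamma}2)^{-1}}&\text{if }p<1+\frac2{N+\gamma},\\ \exp(C\varepsilon^{-(p-1)})&\text{if }p=1+\frac2{N+\gamma}.\end{cases}\tag{1.2}
$$

In $\mathbb R^N$, small solutions are global for $p_S<p<\frac{N+2}{(N-2)_+}$ by Strauss [16], and almost global for $(N,p)=(3,2)$ by Ginibre–Hayashi [4]. Miyazaki–Sobajima [15] excluded nonzero scattering states for $p<p_S$; see also Grira–Miyazaki–Tayachi [5]. Strauss's argument uses the pointwise dispersive estimate. That estimate holds on two-dimensional cones (Ford [2]), but focusing can destroy it on metric cones of higher dimension (Taira [17], Jia–Zhang [12]). We therefore do not use it.

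Our aim is to find the true threshold and the true lifespan for (1.1). In contrast with the heat equation, the threshold does not depend on $\Sigma$: it equals $p_S$ for $2\le N\le7$ (Theorem 4.1). For $N=2,3$ we obtain
$$
c\varepsilon^{-1/\kappa}\le\operatorname{LifeSpan}(u)\le C\varepsilon^{-1/\kappa},\qquad 1<p<p_S,
$$
in every cone and with no sign condition on $f$ (Theorem 4.2). In higher dimensions we enlarge the blowup range of (1.2) (Theorem 4.3).

Several ideas are borrowed.

- Lemma 2.1 and the averaging in $R$ at the critical exponent come from [9].
- The comparison of Lemma 2.1 with the size of a free wave is the mechanism of [15].
- Self-similar test functions were used for wave equations in [10].
- Angular regularity was used for Strauss-type problems in [1, 7], and the scaling vector field in [4, 6].

Section 2 develops the test function method. Section 3 contains the linear estimates, the solvability of (1.1), and the key lemma for the lower bound. The main results are stated and proved in Section 4.

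We write $r=|x|$ and $B_R=\mathcal C\cap\{r<R\}$. The norm and inner product of $L^2(\mathcal C)$ are $\|\cdot\|$ and $(\cdot,\cdot)$. The Dirichlet Laplacian has form domain $H^1_0$, and we set $U(t)=e^{it\Delta}$ and $\mathcal IF(t)=\int_0^tU(t-\tau)F(\tau)\,d\tau$. Unless otherwise stated, constants may depend on $f,p,\Sigma$ but not on $\varepsilon\in(0,1]$.

## 2. Test function method with Gaussian waves

In this section $1<p<\frac{N+2}{(N-2)_+}$, $f\in H_0^1$ and $f\Phi\in L^1$. A *weak solution* is a solution in $C([0,T);H_0^1)\cap C^1([0,T);H^{-1})$. For $\psi\in C^1([0,T);H^1_0)$ it satisfies
$$
\frac d{dt}(u,\psi)=(|u|^p,\psi)+(u,(\partial_t-i\Delta)\psi).\tag{2.1}
$$
For $R\ge1$ with $2R^2<T$, put
$$
\mathcal M(R)=\int_0^{R^2}\!\!\int_{\mathcal C}|u|^p\Phi e^{-r/R}\,dx\,dt .
$$

**Lemma 2.1.** $\mathcal M(R)\lesssim R^{N+\gamma-k}+\varepsilon$.

*Proof.* Let $\eta\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Take $\psi=\Phi e^{-\langle x/R\rangle}\eta(t/R^2)^{p'}$. Since $\Delta(\Phi h(r))=\Phi(h''+\frac{N+2\gamma-1}rh')$, we have
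$$|\partial_t\psi|+|\Delta\psi|\lesssim R^{-2}\psi^{1/p}(\Phi e^{-r/R})^{1/p'}.$$
By (2.1) and Young's inequality, $\iint|u|^p\psi\lesssim\varepsilon+R^{N+\gamma+2-2p'}$. Finally, $2p'-2=k$. ∎

For $a>0$ we use the free solutions
$$
G_{j,a}(x,t)=\Phi_j(x)\,(a+it)^{-N/2-\gamma_j}\exp\Big(-\frac{r^2}{4(a+it)}\Big).
$$
By uniqueness for the Laplace transform, the functions $G_{j,a}(\cdot,0)$ span a dense subspace of $L^2(\mathcal C,\langle x\rangle^2dx)$.

**Lemma 2.2.** Let $p\le p_S$, so that $k>N/2$. Let $f\ne0$ and $d>(k-N/2)^{-1}$. Suppose that a family of weak solutions on intervals $[0,T_\varepsilon)$, with $T_\varepsilon>\varepsilon^{-d}$, satisfies
$$
\int_0^{\varepsilon^{-d}}\big\||u|^p\big\|_{H^{-1}}dt=o(\varepsilon).\tag{2.2}
$$
Then, for small $\varepsilon$, $R\ge2$ and $2R^2<T_\varepsilon$,
$$\mathcal M(R)\gtrsim\varepsilon^pR^{N+\gamma-k+2p\kappa}.$$

*Proof.* Fix $G=G_{j,a}$ with $(f,G(0))\ne0$. Hopf's lemma gives $|\varphi_j|\lesssim\varphi_1$, so
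$$|G|\lesssim t^{-N/2-\gamma}\Phi e^{-r/t}\qquad(t\ge1).$$
For $2\le\rho\le R$, Lemma 2.1 yields
$$
\int_{\rho/2}^\rho|(|u|^p,G)|\,dt\lesssim\rho^{-N/2-\gamma}\mathcal M(\rho)\lesssim\rho^{N/2-k}+\varepsilon\rho^{-N/2}.
$$
The sum over those $\rho=R,R/2,\dots$ that exceed $\varepsilon^{-d}$ is $o(\varepsilon)$, uniformly in $R$. Earlier times contribute $o(\varepsilon)$ by (2.2), because $\|G(t)\|_{H^1}$ is constant.

Hence (2.1) gives $|(u(t),G(t))|\gtrsim\varepsilon$ for $t\le R$. By Hölder's inequality,
$$
\int|u|^p\Phi e^{-r/t}dx\gtrsim\varepsilon^pt^{N+\gamma-Np/2},\qquad 1\le t\le R.
$$
Integrate over $[R/2,R]$ and use $1-Np/2=2p\kappa-k$. ∎

At the critical exponent we also need a superposition of Gaussians with positive real part.

**Lemma 2.3.** Let $0<\alpha<\nu$ and $\alpha+\nu=N/2+\gamma$. Assume that $(\nu-1)^2\le\nu-\alpha<1$, or that $\alpha=1$. Then there is $\xi\in\mathbb R$ such that
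$$
\phi(x,\tau):=e^{i\xi}\int_0^\infty a^{\nu-1}G_{1,a}(x,\tau)\,da
\quad\text{satisfies}\quad \operatorname{Re}\phi\gtrsim\Phi\,(r^2+\tau)^{-\alpha}\quad(\tau>0).
$$

*Proof.* The substitution $\sigma=i\tau/(a+i\tau)$ and Cauchy's theorem give
$$
\phi=e^{i\xi}\Phi\,(i\tau)^{-\alpha}I(r^2/4\tau),\qquad I(y)=\int_0^1e^{iy\sigma}\sigma^{\alpha-1}(1-\sigma)^{\nu-1}d\sigma .
$$

In the first case, deform the contour to the half-lines $\sigma=iv$ and $\sigma=1+iv$, and estimate the second integral by its modulus. With $v=\cot\vartheta$, $0<\vartheta<\pi/2$, this gives
$$
\operatorname{Re}\big(i^{\nu-1-\alpha}I(y)\big)\ge\int_0^\infty e^{-yv}v^{\alpha-1}\langle v\rangle^{\nu-1}\big[\cos((\nu-1)\vartheta)-(\cos\vartheta)^{\nu-\alpha}\big]dv .
$$
The Taylor series of $-\log\cos\vartheta$ has positive coefficients at $\vartheta^2,\vartheta^4,\dots$. Hence $\cos(c\vartheta)>(\cos\vartheta)^{c^2}$ for $0<|c|<1$. The bracket is therefore positive, and it is bounded below for $v\le1$. So the integral is $\gtrsim(1+y)^{-\alpha}$.

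If $\alpha=1$, then $I(0)>0$, $yI(y)\to i$ as $y\to\infty$, and
$$\operatorname{Im}I(y)=\frac{\nu-1}y\int_0^1(1-\cos y\sigma)(1-\sigma)^{\nu-2}d\sigma>0.$$
Thus $\operatorname{Im}I+c\operatorname{Re}I\gtrsim(1+y)^{-1}$ for small $c>0$. ∎

For $R\ge2$ and $\tau=t+1\in[1,R^2]$, define
$$\phi_R(x,t)=e^{i\xi}\int_{\tau^2/R^2}^{R^2}a^{\nu-1}G_{1,a}(x,\tau)\,da.$$
Note that $|\phi_R(\cdot,0)|\lesssim\Phi$ and that $\phi_R(\cdot,0)\to\phi(\cdot,1)$ pointwise as $R\to\infty$.

**Lemma 2.4.** In Lemma 2.3 assume also that $\nu-\alpha\ge1/p$. Put $A(R)=R^{-2\alpha}\mathcal M(R)$. Then
$$
\varepsilon\operatorname{Re}(f,\phi_R(0))+c\int_1^RA(\rho)\frac{d\rho}\rho\le CA(R)+C\big(R^{N+\gamma-k-2\alpha}\Lambda\big)^{1/p'}A(R)^{1/p},
$$
where $\Lambda=\log R$ if $\nu-\alpha=1/p$, and $\Lambda=1$ otherwise.

*Proof.* We have
$$|G_{1,a}(x,\tau)|=\Phi\,(a^2+\tau^2)^{-(\alpha+\nu)/2}\exp\Big(-\frac{ar^2}{4(a^2+\tau^2)}\Big),$$
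and $a^2+\tau^2\le2aR^2$ on the range of integration. Only the lower limit contributes to $(\partial_t-i\Delta)\phi_R$, so
$$
|(\partial_t-i\Delta)\phi_R|\lesssim\tau^{\nu-\alpha-1}R^{-2\nu}\Phi e^{-r/R}.\tag{2.3}
$$
The omitted ranges of $a$ give
$$|\phi(x,\tau)-\phi_R(x,t)|\lesssim\Phi(\tau^{\nu-\alpha}R^{-2\nu}+R^{-2\alpha})\lesssim\Phi R^{-2\alpha}.$$
For $r\ge R$, the exponential is at most $e^{-r^2/16R^2}\exp(-\frac{aR^2}{8(a^2+\tau^2)})$. Integrating separately over $a<\tau$ and $a>\tau$ gives $|\phi_R|\lesssim\Phi R^{-2\alpha}e^{-r/R}$ there. Hence
$$
\operatorname{Re}\phi_R\ge\Phi\big[c(r^2+\tau)^{-\alpha}1_{r\le R}-CR^{-2\alpha}e^{-r/R}\big].
$$
On the other hand,
$$
\int_1^RA\,\frac{d\rho}\rho=\int_0^{R^2}\!\!\int|u|^p\Phi W\,dx\,dt,\qquad W=\int_{\max(1,\sqrt t)}^R\rho^{-2\alpha-1}e^{-r/\rho}d\rho .
$$
Here $W\lesssim(r^2+\tau)^{-\alpha}$ everywhere, and $W\lesssim R^{-2\alpha}e^{-r/R}$ if $r\ge R$ or $t\ge R^2-1$.

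Now integrate (2.1) with $\psi=\phi_R$ up to $t=R^2-1$, where $\phi_R$ vanishes, and take real parts. The last term is estimated by (2.3) and Hölder's inequality. ∎

## 3. Preliminaries for the existence of solutions

In this section $f\in C_0^\infty(\mathcal C)$, and we assume
$$
2\le N\le6,\ \ 1<p<\tfrac{N+2}{(N-2)_+},\qquad\text{or}\qquad N=7,\ \ \tfrac75\le p\le\tfrac53.\tag{H}
$$
Each of these intervals contains $p_S$ in its interior, and $\beta<1$ on it. Fix $s,\theta,b$ with
$$
\tfrac32<s<\min\{2,p+\tfrac12\},\qquad \theta>(p-1)\big(\tfrac{N-1}2-s\big)_+,
$$
$$
\delta:=\theta+\tfrac{p-1}{2p}<\beta<b<1,\qquad b>\tfrac1p .
$$
Such a choice is possible if $s_0:=\frac{Np}{2(p+1)}-\frac{p-1}{2p}<\min\{2,p+\frac12\}$. Under (H) we have $s_0<\frac{N+2}4\le2$ for $N\le6$, and $s_0\le\frac{159}{80}$ for $N=7$. The function $p+\frac12-s_0$ is strictly increasing in $p$. It is nonnegative at $p=1$ if $N\le6$, and positive at $p=\frac75$ if $N=7$.

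### 3.1. The linear equation in $\mathcal C$

Let $L=(1-\Delta_\Sigma)^{1/2}$, $\mathcal H^\sigma=D(L^\sigma)$ and $\Pi_z=1_{[0,z]}(L)$. Functions of $L$ commute with $U(t)$ and with multiplication by radial functions. We use the standard facts that $\mathcal H^\sigma=H^\sigma(\Sigma)\cap H^1_0(\Sigma)$ for $1\le\sigma\le2$, and that
$$\|\Pi_zv\|_{L^\infty(\Sigma)}\lesssim z^{(N-1)/2}\|v\|_{L^2(\Sigma)}.\tag{3.1}$$
The Hölder and Gagliardo–Nirenberg inequalities give
$$
\|v\|_{L^2(B_R)}\lesssim R^b\|v\|^{1-b}\|\nabla v\|^b,\qquad v\in H_0^1.\tag{3.2}
$$

**Lemma 3.1.** If $\langle x\rangle g\in L^2$ and $t>0$, then $v=e^{-ir^2/4t}U(t)g$ belongs to $H_0^1$, and $2t\|\nabla v\|=\|rg\|$. In particular,
$$
\|U(t)g\|_{L^2(B_R)}\lesssim\min\{1,RR'/t\}^b\|g\|\quad\text{if $g$ vanishes outside }B_{R'}.\tag{3.3}
$$

*Proof.* This is the pseudo-conformal identity. By density we may take $g$ in the span of the $G_{j,a}(\cdot,0)$.

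The operator $J=x+2it\nabla$ commutes with $\partial_t-i\Delta$. The function $J\cdot JU(t)g$ is a sum of terms $\Phi_j\times(\text{polynomial in }r^2)\times(\text{Gaussian})$, so it lies in $D(\Delta)$ and equals $U(t)(r^2g)$. Thus $\|JU(t)g\|^2=(r^2g,g)$, which is the identity. Estimate (3.3) follows from (3.2). ∎

Put
$$
\|v\|_{R,q,\sigma}=R^{N/2}\|v(R\,\cdot)\|_{L^q((1,2);\mathcal H^\sigma)},\qquad K(\rho)=\min\{\rho^b,\rho^\delta\}.
$$

**Lemma 3.2.** If $g$ is supported in $R'\le r\le2R'$ and $\sigma\ge0$, then
$$\|U(t)g\|_{R,2p,\sigma+\theta}\lesssim K(RR'/t)\|g\|_{R',2,\sigma}.$$
Moreover, $\|U(t)f\|_{R,2p,s}\lesssim K(R/\langle t\rangle)$.

*Proof.* Expand $v=\sum v_j(r)\varphi_j\in H^1_0$, and let $\ell_j=(1+\lambda_j)^{1/2}$. The Gagliardo–Nirenberg inequality on $(1,2)$ gives
$$\ell_j^\theta\|v_j\|_{2p}\lesssim\|v_j\|_2^{1-\delta}(\|v_j'\|_2+\ell_j\|v_j\|_2)^\delta.$$
By Minkowski's inequality, Hölder's inequality in $j$, and scaling,
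$$
\|v\|_{R,2p,\theta}\lesssim\|v\|_{L^2(B_{2R})}^{1-\delta}\big(\|v\|_{L^2(B_{2R})}+R\|\nabla v\|\big)^\delta .
$$
By (3.2), this is $\lesssim K(R\lambda)$ whenever $\|v\|\le1$ and $\|\nabla v\|\le\lambda$.

Apply this and Lemma 3.1 to $v=e^{-ir^2/4t}U(t)L^\sigma g$. For $f$, take $\sigma=s-\theta$, argue in the same way if $t\ge1$, and take $v=U(t)L^\sigma f$ if $t\le1$. ∎

From now on, sums and suprema over $R,R'$ are dyadic, and $z$ runs over $1,2,4,\dots$. Define
$$
\|v\|_X=\sup_RR^{-\beta}\|v\|_{R,2p,s},\qquad\|g\|_Y=\sup_RR^\beta\|g\|_{R,2,s-\theta}.
$$
Define $X_0$ and $Y_0$ in the same way, with angular indices $\theta$ and $0$. By (3.2), $Y_0\subset H^{-1}$, and the decomposition of $g\in Y_0$ into annuli converges in $H^{-1}$.

The function $K_0(\rho)=\rho^{-\beta}K(\rho)$ is dyadically summable. Lemma 3.2 therefore gives our substitute for the dispersive estimate:
$$
\|U(t)\|_{Y\to X}+\|U(t)\|_{Y_0\to X_0}\lesssim t^{-\beta},\qquad\|U(t)f\|_X\lesssim\langle t\rangle^{-\beta}.\tag{3.4}
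$$

### 3.2. The nonlinear term and solvability

The next inequality is a special case of a theorem of Kateb [13]. We include a proof.

**Lemma 3.3.** Let $\frac32<\sigma<\min\{2,p+\frac12\}$. On $\Sigma$ and on $\mathbb R\times\Sigma$,
$$\big\||v|^p\big\|_{H^\sigma}\lesssim\|v\|_\infty^{p-1}\|v\|_{H^\sigma}.$$

*Proof.* By extension across the boundary, local charts and Fubini's theorem, it suffices to work on $\mathbb R$. Since $|v|^p=c\int_0^{2\pi}|\operatorname{Re}(e^{i\xi}v)|^pd\xi$, we may take $v$ real, with $\|v\|_\infty=1$. Write
$$[g]_I^2=\iint_{I\times I}|g(x)-g(y)|^2|x-y|^{1-2\sigma}dx\,dy,\qquad q=\min\{p,\tfrac32\}.$$

Let $I$ be a component of $\{v'\ne0\}$, and let $m=\max_I|v'|$. By Morrey's inequality, $|v'|\ge m/2$ on a subinterval of length $\gtrsim(m/[v']_I)^{1/(\sigma-3/2)}$. Since $\int_I|v'|\le2$, it follows that $m^{2\sigma-1}\lesssim[v']_I^2$. Also $v$ is monotone on $I$ and $2q-2\sigma>-1$, so $\int_I|v'||v|^{2q-2\sigma}\lesssim1$. Summing over $I$,
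$$
\int_{\{v'\neq0\}}|v'|^{2\sigma}|v|^{2q-2\sigma}dx\lesssim[v']_{\mathbb R}^2.\tag{3.5}
$$

We have $(|v|^p)'=\psi(v)v'$ with $\psi(v)=p|v|^{p-2}v$. It therefore remains to bound
$$\iint|v'(x)|^2|\psi(v(x+h))-\psi(v(x))|^2|h|^{1-2\sigma}dh\,dx.$$
Put $D=\int_0^1|v'(x+\tau h)-v'(x)|\,d\tau$. The region $|v'(x)|\le D$ contributes $O([v']^2_{\mathbb R})$ by Minkowski's inequality.

Elsewhere $|v(x+h)-v(x)|\le2|hv'(x)|$. So the difference of the values of $\psi$ is $\lesssim|hv'|(|v|+|hv'|)^{q-2}$, with $v$ and $v'$ evaluated at $x$. Since $q<\sigma<2$, integration in $h$ gives a multiple of the integrand of (3.5). ∎

**Lemma 3.4.** We have
$$\big\||u|^p\big\|_Y\lesssim\|u\|_X^p,\qquad\big\||u|^p-|v|^p\big\|_{Y_0}\lesssim(\|u\|_X+\|v\|_X)^{p-1}\|u-v\|_{X_0}.$$

*Proof.* By Hölder's inequality in $r$ and the identity $N(p-1)/2=(p+1)\beta$, it suffices to prove two estimates on $\Sigma$. For $\|v\|_{\mathcal H^s}=1$ they read
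$$\big\||v|^p\big\|_{\mathcal H^{s-\theta}}\lesssim1,\qquad\big\||v|^{p-1}w\big\|_{L^2}\lesssim\|w\|_{\mathcal H^\theta}.$$
The second follows from Sobolev's embedding.

For the first, take $\theta'$ with $(p-1)(\frac{N-1}2-s)_+<\theta'<\theta$. By (3.1), $\|\Pi_zv\|_\infty^{p-1}\lesssim z^{\theta'}$. Hence $|\Pi_zv|^p-|\Pi_{z/2}v|^p$ is $O(z^{\theta'-s})$ in $L^2$, and it is $O(z^{\theta'})$ in $\mathcal H^s$ by Lemma 3.3. By interpolation it is $O(z^{\theta'-\theta})$ in $\mathcal H^{s-\theta}$, which is summable in $z$. ∎

By a *solution* we now mean a weak solution that is bounded in $X$ on compact time intervals. The Picard iterates are
$$u^{(0)}=\varepsilon U(t)f,\qquad u^{(l+1)}=u^{(0)}+\mathcal I|u^{(l)}|^p.$$

**Proposition 3.5.** Solutions are unique. If the iterates are bounded in $L^\infty(0,T;X)$, then a solution exists on $[0,T]$. This is the case, with $\|u(t)\|_X\lesssim\varepsilon\langle t\rangle^{-\beta}$, if
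$$
\varepsilon^{p-1}\Theta(T)\le c,\qquad\Theta(T):=1+\int_0^T\langle t\rangle^{-p\beta}dt.\tag{3.6}
$$

*Proof.* By (3.4) and Lemma 3.4, differences measured in $X_0$ obey a linear Volterra inequality with the integrable kernel $(t-\tau)^{-\beta}$. This gives uniqueness and the convergence of bounded iterates in $L^\infty(0,T;X_0)$. The limit $u$ is bounded in $X$ and solves the integral equation.

Since $\Delta f\in C_0^\infty$, the function $d_h(t)=\|u(t+h)-u(t)\|_{X_0}$ satisfies, with constants depending on $u$ and $T$,
$$d_h(t)\lesssim ht^{-\beta}+\int_0^t(t-\tau)^{-\beta}d_h(\tau)\,d\tau.$$
So $d_h(t)\lesssim ht^{-\beta}$, and $|u|^p\in W^{1,q}(0,T;H^{-1})$ for $1<q<1/\beta$. Semigroup theory in $H^{-1}$ then shows that $u$ is a weak solution.

The last assertion follows by induction from
$$\int_0^t(t-\tau)^{-\beta}\langle\tau\rangle^{-p\beta}d\tau\lesssim\langle t\rangle^{-\beta}\Theta(t).\qquad ∎$$

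### 3.3. Key lemma for the lower bound of the lifespan

Condition (3.6) is not sharp for $p<p_S$. The loss comes from waves that are created far away and travel towards the vertex. We control them by regularity with respect to the scaling field $S=r\partial_r+2t\partial_t$. By scaling,
$$S\mathcal IF=\mathcal I(S+2)F,\qquad SU(t)f=U(t)(r\partial_rf).$$
In this subsection $N\in\{2,3\}$.

**Lemma 3.6.** Let $t>0$, $v=\Pi_zv\in D(\Delta)$ and $h=r\partial_rv+2it\Delta v$. For $x\in\mathcal C$ and $\rho=|x|+\sqrt{zt}$,
$$
|v(x)|\lesssim(z/\rho)^{N/2}\mathcal N,\qquad\mathcal N=\|v\|_{L^2(B_{4\rho})}+z^{-1}\|h\|_{L^2(B_{4\rho})}.
$$

*Proof.* Multiply the equation defining $h$ by $\zeta^2\bar v$, where $\zeta$ is a radial cutoff at scale $\rho$, and integrate. Since $zt\le\rho^2$, we get $\|\nabla v\|_{L^2(B_{3\rho})}\lesssim(\rho/t)\mathcal N$. The equation then gives $\|\Delta v\|_{L^2(B_{3\rho})}\lesssim(\rho/t)^2\mathcal N$.

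If $|x|\le\sqrt{zt}$, then $\rho/t\sim z/\rho$. We apply
$$\|g\|_\infty\lesssim\|g\|^{1-N/4}\|\Delta g\|^{N/4}$$
to a cutoff of $v$. This inequality holds on $D(\Delta)$ because the Dirichlet resolvent is dominated by the free one.

If $|x|\ge\sqrt{zt}$, we work in $L^2$ on the annulus $|x|/2<r<|x|$. There $h_1=r\partial_rv+2it\partial_r^2v$ has norm $O(z\mathcal N)$. Put $v_1=-2itr^{-1}\partial_rv$ and $v_0=v-v_1$. Both have norm $O(\mathcal N)$, and
$$
r\partial_rv_0=h_1+v_1,\qquad\partial_r(e^{-ir^2/4t}v_1)=-e^{-ir^2/4t}\partial_rv_0 .
$$
The one-dimensional Sobolev inequality bounds $v_0$ and $v_1$ in $L^\infty_rL^2_\omega$ by $C\rho^{-N/2}z^{1/2}\mathcal N$. Now use (3.1). ∎

Let $R'\ge\sqrt{T'}$. We call $F$ a *$(z,R',T')$-atom* if it is supported where $t\sim T'$ and $r+\sqrt t\sim R'$, and if
$$\Pi_zF=F,\qquad\|S^jF\|_{L^2_{x,t}}\le z^jT'^{-1/2}\quad(0\le j\le3).$$
Put
$$
E(R)=\min\Big\{1,\ \Big(\frac{RR'}t\Big)^b,\ \frac{R+\sqrt{zt}}{R'}\Big\}.
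$$

**Lemma 3.7.** Let $F$ be such an atom and $w=\mathcal IF$. Then $w(t)=0$ unless $t\gtrsim T'$. For $R\ge\sqrt t$, $0\le j\le2$ and $\rho=|x|+\sqrt{zt}$,
$$
\|S^jw(t)\|_{L^2(B_R)}\lesssim z^jE(R),\qquad|w(x,t)|\lesssim(z/\rho)^{N/2}E(\rho).
$$

*Proof.* By approximation we may assume that $F$ is smooth and vanishes near $r=0$. By unitarity, $\|S^jw(t)\|\lesssim z^j$ for $j\le3$. This gives the first entry of $E$.

The second entry follows from (3.3) if $t\gg T'$. If $t\sim T'$, it is trivial, because then $RR'\gtrsim t$.

For the third entry we may assume $R'\gg R+\sqrt{zt}$. Then $F=0$ for $r\le2cR'$, where $cR'\ge R$. Take a nonincreasing radial cutoff $\zeta$ at scale $R'$, equal to $1$ for $r\le cR'$ and to $0$ for $r\ge2cR'$. Put $q=-\zeta'/r\ge0$. On the support of $\zeta$ we have $Sw=r\partial_rw+2it\Delta w$, and therefore
$$
r\operatorname{Im}(\bar w\partial_rw)=\operatorname{Im}(\bar wSw)+2t|\nabla w|^2-t\Delta|w|^2 .
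$$
The gradient term has the favourable sign, and the Dirichlet condition removes all boundary terms. Hence
$$
\frac d{dt}\int\zeta|w|^2=-2\int q\,r\operatorname{Im}(\bar w\partial_rw)\le2\int q|w||Sw|+2t\int|\Delta q||w|^2\lesssim\frac z{R'^2}.
$$
Integration gives $\|w(t)\|_{L^2(B_R)}\lesssim\sqrt{zt}/R'$. The same argument applies to $z^{-j}S^jw$ for $j\le2$.

For the pointwise bound, apply Lemma 3.6 with $h=Sw-2tF$. The identity
$$t\frac d{dt}\|F\|^2=\operatorname{Re}(SF,F)+\frac N2\|F\|^2$$
gives $t\|F(t)\|\lesssim\sqrt z$. Moreover $F(t)$ vanishes on $B_{4\rho}$ unless $t\sim T'$ and $R'\lesssim\rho$, and in that case $E(\rho)\sim1$. ∎

## 4. Blowup, global existence and estimates of the lifespan

**Definition.** $\operatorname{LifeSpan}(u)$ is the supremum of those $T$ for which (1.1) has a solution on $[0,T)$ in the sense of Section 3.2.

**Theorem 4.1.** Assume (H), and let $0\ne f\in C_0^\infty(\mathcal C)$. The following hold for all sufficiently small $\varepsilon>0$.

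1. If $p>p_S$, then $\operatorname{LifeSpan}(u)=\infty$.
2. If $p<p_S$, then $\operatorname{LifeSpan}(u)\le C\varepsilon^{-1/\kappa}$.
3. If $p=p_S$, then $\operatorname{LifeSpan}(u)\ge\exp(c\varepsilon^{-p(p-1)})$. If in addition
$$\gamma\le2-\frac2{p-1}+\frac2{\sqrt p},\tag{4.1}$$
then $\operatorname{LifeSpan}(u)\le\exp(C\varepsilon^{-p(p-1)})$.

**Theorem 4.2.** Let $N\in\{2,3\}$, $1<p<p_S$ and $0\ne f\in C_0^\infty(\mathcal C)$. For all sufficiently small $\varepsilon>0$,
$$c\varepsilon^{-1/\kappa}\le\operatorname{LifeSpan}(u)\le C\varepsilon^{-1/\kappa}.$$

**Theorem 4.3.** Let $N\ge6$ and $1<p<1+\frac2{N+\gamma-2}$. Let $0\le f\in H_0^1$, $f\ne0$ and $f\Phi\in L^1$. If (1.1) has a weak solution on $[0,T)$, then
$$T\le C\varepsilon^{-(\frac1{p-1}-\frac{N+\gamma-2}2)^{-1}}.$$

**Remark 4.1.** Since $\frac N4+\frac1{2p}<\frac{N+\gamma}2$, Theorem 4.1 strictly improves (1.2) wherever both apply. At $p=1+\frac2{N+\gamma}$ the exponential bound becomes a power. For example, when $N=p=2$ the lifespan is of order $\varepsilon^{-4}$ in every sector.

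The solutions we construct are weak solutions in the sense of [9], and the upper bounds apply to any weak continuation of them. Condition (4.1) holds for every cone containing a half-space when $N=2,3$. For $N=3$ it reads $\gamma\le\sqrt2$.

**Remark 4.2.** Three questions are not settled here: the threshold in general cones for $N\ge8$, the optimality of $\varepsilon^{-1/\kappa}$ for $N\ge4$, and blowup at $p=p_S$ when (4.1) fails.

### 4.1. Proof of Theorem 4.1

If $p>p_S$, then $\Theta$ is bounded, and Proposition 3.5 gives assertion 1.

Let $p\le p_S$. Since $(p-1)(k-N/2)=2-(p+1)\beta>1-p\beta$, we can choose $d>(k-N/2)^{-1}$ with $d(1-p\beta)<p-1$. Then $\varepsilon^{p-1}\Theta(2\varepsilon^{-d})\to0$. By Proposition 3.5 and Lemma 3.4, the solution exists beyond time $\varepsilon^{-d}$ and satisfies (2.2). Lemmas 2.1 and 2.2 now give
$$
\varepsilon^pR^{2p\kappa}\lesssim R^{k-N-\gamma}\mathcal M(R)\lesssim1+\varepsilon R^{k-N-\gamma}\tag{4.2}
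$$
for $R\ge2$ with $2R^2<\operatorname{LifeSpan}(u)$.

Since $k-N-\gamma<2\kappa$, the number $y=\varepsilon R^{2\kappa}$ satisfies $y^p\lesssim1+y$. Hence $y\lesssim1$, which proves assertion 2.

*Lower bound for $p=p_S$.* Here $p\beta=1$. Suppose that $w=u^{(l)}-u^{(0)}$ satisfies $\|w(t)\|_X\le M\varepsilon^p\langle t\rangle^{-\beta}$ on $[0,T]$. Lemma 3.2 and the proof of Lemma 3.4, applied on each annulus, give
$$
R'^\beta\big\||u^{(l)}(\tau)|^p\big\|_{R',2,s-\theta}\lesssim\langle\tau\rangle^{-1}\big[\varepsilon^pK_0(R'/\langle\tau\rangle)^p+M^p\varepsilon^{p^2}\big].
$$
Hence $\|u^{(l+1)}(t)-u^{(0)}(t)\|_X$ is at most a constant times
$$
\sup_R\int_0^t(t-\tau)^{-\beta}\sum_{R'}K_0\Big(\frac{RR'}{t-\tau}\Big)\Big[\varepsilon^pK_0\Big(\frac{R'}{\langle\tau\rangle}\Big)^p+M^p\varepsilon^{p^2}\Big]\frac{d\tau}{\langle\tau\rangle}.
$$

The first term in the bracket produces no logarithm. For $t\le1$ or $\tau\ge t/2$, we bound its factor $K_0^p$ by $1$. For $t\ge1$ and $\tau\le t/2$, we replace $t-\tau$ by $t$ and integrate in $\tau$ first, using
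$$\int_0^\infty K_0(R'/\langle\tau\rangle)^p\langle\tau\rangle^{-1}d\tau\lesssim1.$$
The whole expression is therefore at most
$$C\langle t\rangle^{-\beta}\big(\varepsilon^p+M^p\varepsilon^{p^2}\log(2+T)\big).$$
With $M$ large, the induction closes when $\log(2+T)\le c\varepsilon^{-p(p-1)}$. Proposition 3.5 then applies.

*Upper bound for $p=p_S$.* Take $\alpha=(N+\gamma-k)/2$ and $\nu=(\gamma+k)/2$. Then $\nu-\alpha=1/p$ and $\alpha>0$. Since $\nu>1/2$ and $p<4$, condition (4.1) is equivalent to $(\nu-1)^2\le1/p$. So Lemma 2.4 applies.

Put $Z(\ell)=\int_1^{e^\ell}A(\rho)\,d\rho/\rho$. By (4.2), $\varepsilon^p\lesssim A(R)\lesssim1$ for $R\geq2$. For $\ell\ge1$ we thus have
$$
\varepsilon^p\ell\lesssim Z(\ell)\lesssim\varepsilon+\ell^{1/p'}Z'(\ell)^{1/p}.
$$
For $\ell\ge C\varepsilon^{1-p}$ the term $\varepsilon$ is absorbed, and $Z'\gtrsim\ell^{1-p}Z^p$. If also $2e^{4\ell}<\operatorname{LifeSpan}(u)$, integration over $[\ell,2\ell]$ gives
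$$\ell^{2-p}\lesssim Z(\ell)^{1-p}\lesssim(\varepsilon^p\ell)^{1-p}.$$
Hence $\ell\lesssim\varepsilon^{-p(p-1)}$. ∎

### 4.2. Proof of Theorem 4.2

Only the lower bound remains. Let $M\ge1$ be a constant to be fixed below, and define $T_*$ by
$$M(\varepsilon T_*^\kappa)^{p-1}=1.$$
We take $\varepsilon$ so small that $T_*\ge1$. In Steps 1–3, implicit constants do not depend on $M$.

**Step 1: the weights.** Put $\mu=\frac{N(p-1)}2-1$. Then
$$-\tfrac1p<\mu<\beta<\tfrac1p,\qquad\tfrac1p-\mu=2(p-1)\kappa.$$
For $R\ge\sqrt t$, define $\bar R$, $m(R,t)$ and $e_z(t)$ as follows.

| | $\bar R$ | $m(R,t)$ | $e_z(t)$ |
|---|---|---|---|
| $\mu>0$ | $R$ | $(R/t)^\mu$ | $0$ |
| $\mu=0$ | $R$ | $\log(2R^2/t)$ | $\log z$ |
| $\mu<0$ | $\min\{R,T_*\}$ | $\bar R^{-\mu}$ | $\min\{\sqrt{zt},T_*\}^{-\mu}$ |

Since $-1<\mu<b$, summing geometric series gives
$$
\sum_{R'}R'^{-1-\mu}\,\overline{R'}\,E(R)\lesssim m(R,t)+e_z(t).\tag{4.3}
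$$

For dyadic $T\lesssim T_*$ and $R\ge\sqrt T$, put
$$
n=\varepsilon\min\{1,R/T\}^b+M\varepsilon^pm(R,T),\qquad V=T(R^{-N/2}n)^{p-1}.
$$
Because $|\mu|<1/p$, we have $m(R,T)\lesssim T^{(p-1)\kappa}(\bar R/T)^{1/p}$. Hence
$$
n\lesssim\varepsilon\min\{1,R/T\}^b+\varepsilon(T/T_*)^{(p-1)\kappa}(\bar R/T)^{1/p}\lesssim\varepsilon(R/T)^{1/p}.
$$
The first bound, with $pb>1$, and the second bound, with $N/2>1/p$, give respectively
$$
\sum_TVn\lesssim\varepsilon^pR^{-1-\mu}\bar R,\qquad\sum_{R,T}V\lesssim\varepsilon^{p-1}T_*^{(p-1)\kappa}=M^{-1}.\tag{4.4}
$$

**Step 2: the induction hypothesis.** Use the coordinates $\tau=\frac12\log t$, $y=r/\sqrt t$ and $\omega$. In them $S=\partial_\tau$.

Choose functions $\chi_{R,T}(\tau,y)\ge0$ with uniformly bounded $\tau$-derivatives, supported where $t\sim T$ and $r+\sqrt t\sim R$, and with $\sum\chi_{R,T}^p=1$. In the Picard iteration, replace $|u|^p$ by $\sum_{T\le CT_*}\sum_R|\chi_{R,T}u|^p$. This does not change the iterates on $[0,T_*]$.

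We claim that every iterate has the form $u=u^{(0)}+\sum_zw_z$, where $w_z=\Pi_zw_z$ and
$$
\begin{aligned}\|S^jw_z(t)\|_{L^2(B_R)}&\le M\varepsilon^pz^{j-s}\big(m(R,t)+e_z(t)\big),&&j\le2,\ R\ge\sqrt t,\\ |w_z(x,t)|&\le M\varepsilon^pz^{N/2-s}\rho^{-N/2}m(\rho,t),&&\rho=|x|+\sqrt t.\end{aligned}\tag{4.5}
$$

The free pieces $v_z=(\Pi_z-\Pi_{z/2})u^{(0)}$ satisfy the same bounds, with $e_z$ omitted and with $C\varepsilon\min\{1,R/t\}^b$ in place of $M\varepsilon^pm(R,t)$. The $L^2$ bound follows from (3.3) applied to $L^2(r\partial_r)^jf$. The pointwise bound then follows from Lemma 3.6.

**Step 3: the induction step.** Assume (4.5). Fix $\chi=\chi_{R,T}$ and put
$$u_z=v_z+w_z,\qquad u_{\le z}=\sum_{z'\le z}u_{z'},\qquad n_z=n+M\varepsilon^pe_z(T).$$
Let $\|\cdot\|_{(\sigma)}$ be the norm of $L^2(T^{N/2}y^{N-1}dy;H^\sigma(\mathbb R\times\Sigma))$. For functions supported where $t\sim T$, we have $\|g\|_{(0)}\sim T^{-1/2}\|g\|_{L^2_{x,t}}$. Since $s>N/2$, (4.5) gives
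$$
\|\chi u_z\|_{(\sigma)}\lesssim z^{\sigma-s}n_z\quad(0\le\sigma\le2),\qquad\sum_z|\chi u_z|\lesssim R^{-N/2}n .
$$

Fix an even $\psi\in C_0^\infty(-1,1)$ with $\int\psi=1$. Let $P_z$ be $\Pi_z$ composed with convolution in $\tau$ by $z\psi(z\tau)$. Put $Q_z=P_z-P_{z/2}$, where $P_{1/2}=0$. Fix $s'$ with $s<s'<\min\{2,p+\frac12\}$. By the spectral theorem, for $j\le3$,
$$
\|S^jQ_zg\|_{(0)}\lesssim z^j\|g\|_{(0)},\qquad \|S^jQ_zg\|_{(0)}\lesssim z^{j-s'}\|g\|_{(s')},
$$
where the second estimate requires $g=0$ on $\partial\Sigma$.

Apply the first estimate to $|\chi u|^p-|\chi u_{\le z}|^p$. Apply the second, together with Lemma 3.3 for each fixed $y$, to $|\chi u_{\le z}|^p$. This gives
$$
T\big\|S^jQ_z|\chi u|^p\big\|_{(0)}\lesssim z^jV\sum_{z'}\min\{1,z'/z\}^{s'}z'^{-s}n_{z'}\lesssim z^{j-s}Vn_z .
$$
In the last step we used that $n_z$ is nondecreasing in $z$ and that $n_{z'}\lesssim(z'/z)^{1/2}n_z$ for $z'\ge z$. Thus $Q_z|\chi u|^p$ is $Cz^{-s}Vn_z$ times a $(z,R,T)$-atom.

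For the next iterate take
$$\tilde w_z=\sum_{R',T'}\mathcal IQ_z|\chi_{R',T'}u|^p.$$
The decomposition of the source over $(R',T')$ converges in $L^1_tH^{-1}$, because each iterate is locally bounded in $X$. By (4.3), (4.4) and the monotonicity of $e_z$ in $t$,
$$
\sum_{R',\,T'\lesssim t}(Vn_z)(R',T')\,E(R)\lesssim\varepsilon^p\big(m(R,t)+e_z(t)\big).
$$

Lemma 3.7 now gives the first line of (4.5) for $\tilde w_z$, with a constant $C_1$ independent of $M$ in place of $M$. It gives the second line as well. Indeed $e_z(t)\le m(R,t)$ for $R\ge\sqrt{zt}$, and $R^{-N/2}m(R,t)$ is nonincreasing in $R$ up to a constant factor. These bounds also justify rearranging the sums. Choosing $M\ge C_1$ closes the induction.

**Step 4: conclusion.** Constants may now depend on $\varepsilon$. For $t\le T_*$ and $R\ge\sqrt t$ we have $R/t\ge T_*^{-1/2}$, so $m(R,t)\le C_\varepsilon(R/t)^\beta$. By (4.5),
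$$|u^{(l)}|\le C_\varepsilon r^{\beta-N/2}t^{-\beta},\qquad\text{and hence}\qquad |u^{(l)}|^{p-1}\le C_\varepsilon r^{-2\beta}t^{-(p-1)\beta},$$
uniformly in $l$. Lemma 3.3 on $\Sigma$ and (3.4) then give the linear inequality
$$
\|u^{(l+1)}(t)\|_X\le C+C_\varepsilon\int_0^t(t-t')^{-\beta}t'^{-(p-1)\beta}\|u^{(l)}(t')\|_X\,dt' .
$$

Since $p\beta<1$, the kernel is bounded in $L^q(0,t)$ for some $q>1$, uniformly in $t\le T_*$. With a weight $e^{-\lambda t}$ and $\lambda$ large, we see that the iterates are bounded in $L^\infty(0,T_*;X)$. By Proposition 3.5,
$$\operatorname{LifeSpan}(u)\ge T_*=c\varepsilon^{-1/\kappa}.\qquad ∎$$

### 4.3. Proof of Theorem 4.3

Apply Lemma 2.4 with $\alpha=1$. This is allowed because $\nu-\alpha=N/2+\gamma-2>1/p$. Since $f\ge0$, dominated convergence gives $\operatorname{Re}(f,\phi_R(0))\ge c>0$ for large $R$. By Young's inequality and Lemma 2.1,
$$
\varepsilon\lesssim A(R)+R^{N+\gamma-k-2}\lesssim R^{N+\gamma-k-2}+\varepsilon R^{-2}\qquad(2R^2<T).
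$$
For $R$ larger than a constant independent of $\varepsilon$, the last term is absorbed. Since $N+\gamma-k-2<0$, the bound on $T$ follows. ∎

## References

1. D. Fang, C. Wang, Weighted Strichartz estimates with angular regularity and their applications, Forum Math. 23 (2011).
2. G. A. Ford, The fundamental solution and Strichartz estimates for the Schrödinger equation on flat Euclidean cones, Comm. Math. Phys. 299 (2010).
3. K. Fujiwara, T. Ozawa, Finite time blowup of solutions to the nonlinear Schrödinger equation without gauge invariance, J. Math. Phys. 57 (2016).
4. J. Ginibre, N. Hayashi, Almost global existence of small solutions to quadratic nonlinear Schrödinger equations in three space dimensions, Math. Z. 219 (1995).
5. M. Grira, H. Miyazaki, S. Tayachi, Threshold for the existence of scattering states for inhomogeneous nonlinear Schrödinger equations without gauge invariance, arXiv:2609.06404.
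6. B. Harrop-Griffiths, Long time behavior of solutions to the mKdV, Comm. Partial Differential Equations 41 (2016).
7. K. Hidano, J. Metcalfe, H. F. Smith, C. D. Sogge, Y. Zhou, On abstract Strichartz estimates and the Strauss conjecture for nontrapping obstacles, Trans. Amer. Math. Soc. 362 (2010).
8. M. Ikeda, T. Inui, Small data blow-up of $L^2$ or $H^1$-solution for the semilinear Schrödinger equation without gauge invariance, J. Evol. Equ. 15 (2015).
9. M. Ikeda, M. Sobajima, Upper bound for lifespan of solutions to certain semilinear parabolic, dispersive and hyperbolic equations via a unified test function method, arXiv:1710.06780.
10. M. Ikeda, M. Sobajima, K. Wakasa, Blow-up phenomena of semilinear wave equations and their weakly coupled systems, J. Differential Equations 267 (2019).
11. M. Ikeda, Y. Wakasugi, Small-data blow-up of $L^2$-solution for the nonlinear Schrödinger equation without gauge invariance, Differential Integral Equations 26 (2013).
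12. Q. Jia, J. Zhang, The effect of geometric focusing on dispersive estimates for the Schrödinger and wave equations, arXiv:2606.09280.
13. D. Kateb, On the boundedness of the mapping $f\mapsto|f|^\mu$, $\mu>1$, on Besov spaces, Math. Nachr. 248/249 (2003).
14. H. A. Levine, P. Meier, The value of the critical exponent for reaction-diffusion equations in cones, Arch. Rational Mech. Anal. 109 (1990).
15. H. Miyazaki, M. Sobajima, Threshold for the existence of scattering states for nonlinear Schrödinger equations without gauge invariance, preprint.
16. W. A. Strauss, Nonlinear scattering theory at low energy, J. Funct. Anal. 41 (1981).
17. K. Taira, Dispersive estimates and optimality for Schrödinger equations on product cones, arXiv:2503.21527.
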